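\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\Hz}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\nabla}
\newcommand{\bD}{\bar\nabla}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Div}{div}
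\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}

\title[Linearization up to the fracture threshold]{Linearization in atomistic dynamics\\ up to the fracture threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Damped atomistic dynamics is known to converge to linear elastodynamics as the lattice spacing $\eps$ and the displacement scale $\delta$ vanish, if the cell energy is quadratically coercive and its gradient grows at most quadratically \cite{FSS}. We prove convergence of solutions and of energies for finite-energy data, with or without damping, for cell energies which may be singular and grow with any exponent $p\in[0,2]$. This includes Lennard-Jones bonds in every dimension. For $p\ge1$ no relation between $\eps$ and $\delta$ is needed. For $p<1$ we require $\delta^{2-p}\ll\eps^{1-p}$, or only $\delta^{2-p}\lesssim\eps^{1-p}$ for well-prepared data and smooth limits, and both thresholds are optimal. We also show that, in dimension $d\ge 2$, the hypotheses of the stationary theory do not suffice: the quadratic bound on the gradient cannot be relaxed by any unbounded factor.
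\end{abstract}

\maketitle

\section{Introduction}

Linear elasticity is expected to describe a crystal when the interatomic distance $\eps$ and the size $\delta$ of the displacement are both small. In statics, this was confirmed by $\Gamma$-convergence by {\sc Braides, Solci, \& Vitali} \cite{BSV} and {\sc Schmidt} \cite{Schmidt}, see also \cite{ALP}. Compactness there comes from the geometric rigidity estimate \cite{FJM}, which calls for superlinear growth of the energy, cf.\ \cite{ADD}. The Lennard-Jones potential, on the other hand, is bounded at infinity and allows for fracture when $\delta\sim\sqrt\eps$ \cite{BLO,FS}. Frame-indifferent fracture energies have been linearized in the plane \cite{F17}, and in higher dimensions with a second-gradient term \cite{F20}.

Our starting point is the dynamic result of {\sc Friedrich, Seitz, \& Stefanelli} \cite[Theorem~2.3]{FSS}. For the energy
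\[
I_{\eps\delta}(u)=\frac{\eps^d\det A}{\delta^2}\sum_{\rm cells}W(Z+\delta\bD u)
\]
of a scaled displacement $u$ of the lattice $\eps A\Z^d$, they show that solutions of $\rho\ddot u+\nu\dot u+\partial I_{\eps\delta}(u)=0$ converge to the solution of $\rho\partial_{tt}w+\nu\partial_tw=\Div(\Cz\D^sw)$. They assume that $\nu>0$, that $W$ grows at least quadratically, and, in addition to the hypotheses of \cite{Schmidt}, that
\begin{equation}\label{eq:FSS}
|DW(F)|\le c(1+|F|^2).
\end{equation}
If $\rho>0$, their energy convergence also requires initial data in $H^2\times H^1$.

Several other evolutionary results are related. Gradient flows of one-dimensional Lennard-Jones chains are treated by {\sc Ortner} \cite{Ortner} and {\sc Braides, Defranceschi, \& Vitali} \cite{BDV}. {\sc E \& Ming} \cite{EM}, {\sc Ortner \& Theil} \cite{OT}, and {\sc Braun} \cite{Braun} construct atomistic trajectories near regular solutions of nonlinear elastodynamics, with all cells staying in a region of stability. More recently, {\sc Buchberger \& Schmidt} \cite{BS} derived the von K\'arm\'an equations from undamped atomistic dynamics, for quadratically coercive $W$ with $DW$ of linear growth. {\sc Bene\v sov\'a, Kampschulte, \& Kru\v z\'\i k} \cite{BKK} linearized continuum viscoelastodynamics with second gradients. Dynamics with breakable bonds is studied by {\sc Lipton} \cite{Lipton} in a geometrically linear peridynamic model.

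We now describe our results, which are stated precisely in Section~\ref{sec:model}. We only ask that $W(F)\gtrsim|F|^p$ at infinity for some $p\in[0,2]$, and we replace \eqref{eq:FSS} by a control of the stress by the energy which allows $W$ to blow up. Theorem~\ref{thm:main} covers all $\rho,\nu\ge0$ with $\rho+\nu>0$. It gives convergence of solutions for data of bounded energy, and uniform convergence of energies for well-prepared data in $H^1_0\times L^2$, whenever $p\ge1$ or $\delta^{2-p}\ll\eps^{1-p}$. For Lennard-Jones bonds the condition reads $\delta\ll\sqrt\eps$. At the critical scaling a macroscopic crack has an energy of order one, but we show that none appears if the data are well prepared and the linear solution is smooth. This is a dynamic counterpart of the absence of crack initiation without singularities in \cite{CGP}. Theorem~\ref{thm:scaling} shows that both scaling conditions are optimal. Theorem~\ref{thm:stress} shows that, for $d\ge2$, the bound \eqref{eq:FSS} can be neither dropped nor weakened by an unbounded function of $|F|$.

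The main difficulty is that about $\delta^2\eps^{-d}$ cells may be broken, so that the rigidity estimate does not apply. We replace it by Lemma~\ref{lem:key}. If $R$ is the local rotation and $\theta$ a unit vector, the linear and the nonlinear strain in direction $\theta$ differ by $|R^\top\theta-\theta|^2/(2\delta)$. We control this term by testing the Piola identity with a truncation of the single component $u\cdot\theta$. The use of the Piola identity together with Lipschitz truncation comes from \cite{FJM}, and the truncation of components from {\sc Dal Maso} \cite{DM}. To deal with singular energies we compose test functions with the deformation, as in {\sc Ball} \cite{Ball} and {\sc Mora \& Scardia} \cite{MS}. The critical case combines Lemma~\ref{lem:key} with the relative-energy method \cite{Dafermos,DST}.

Section~\ref{sec:model} contains the model and the statements. Convergence of solutions is proved in Section~\ref{sec:conv}. Section~\ref{sec:energy} deals with energy convergence, including the critical case. The counterexamples are given in Section~\ref{sec:opt} and use an estimate from the Appendix.

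\section{Setting of the problem and main results}\label{sec:model}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^d)$, $\|\cdot\|_q$ for the $L^q$-norm, and $\D^sw=(\D w+\D w^\top)/2$. The set $\Omega\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain, and functions on $\Omega$ are extended by zero. Constants $c>0$ may change from line to line and do not depend on $\eps,\delta\in(0,1]$.

\subsection{Lattice model}

Let $A=(a_1,\dots,a_d)\in\R^{d\times d}$ with $\det A>0$ and $\Lat_\eps:=\eps A\Z^d$. The \emph{cells} are the sets $x+\eps A[0,1)^d$, $x\in\Lat_\eps$. Let $Z=(z_1,\dots,z_{2^d})$ list the points of $A\{-\frac12,\frac12\}^d$, let
\[
V:=\{F\in\R^{d\times2^d}\colon F_1+\dots+F_{2^d}=0\},
\]
and let $P$ be the orthogonal projection onto $V$. The \emph{discrete gradient} of $y\colon\Lat_\eps\to\R^d$ is $\bD y:=\eps^{-1}P\big(y(\bar x+\eps z_1),\dots,y(\bar x+\eps z_{2^d})\big)$ on the cell with barycenter $\bar x$. The \emph{admissible displacements} and their \emph{energy} are
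\[
\A_\eps:=\{u\colon\Lat_\eps\to\R^d\colon u=0\text{ outside }\Omega\},\qquad I_{\eps\delta}(u):=\frac1{\delta^2}\int_{\R^d}W(Z+\delta\bD u)\dd x .
\]
We identify $u\in\A_\eps$ with the function equal to $u(x)$ on $x+\eps A[0,1)^d$. The atomistic inner product and the AC-convergence of \cite{FSS} are then the inner product and the strong convergence of $L^2$. By $\hat u$ we denote the continuous piecewise affine interpolation on the Kuhn triangulation, which splits each cell into $d!$ simplices. Then $\D\hat u=\bD u\,Y$, where the $\Lat_\eps$-periodic field $Y$ takes finitely many values $Y_j\in\R^{2^d\times d}$, independent of $\eps$, and $ZY=\Id$.

\begin{assump}\label{ass}
The cell energy $W\colon V\to[0,\infty]$ and $p\in[0,2]$ satisfy the following.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $W(RF)=W(F)$ for all $R\in\SO(d)$ and $F\in V$.
\item $W$ is continuous and vanishes exactly on $K:=\SO(d)Z$.
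\item $W$ is $C^2$ on $\{W<\infty\}$, and $\Hz:=D^2W(Z)$ is positive definite on the normal space $N\subset V$ to $K$ at $Z$.
\item $\liminf_{|F|\to\infty}W(F)/|F|^p>0$.
\item One of the following two bounds holds on all of $\{W<\infty\}$:
\begin{align}
|DW(F)|&\le c\,(1+W(F)),\label{eq:va}\\
|DW(F):\psi(F)|&\le c\,(1+W(F))\|\D\psi\|_\infty+c\,(1+W(F))^{1+1/d}\|\D^2\psi\|_\infty ,\label{eq:vb}
\end{align}
the latter for all $\psi\in C_c^\infty(\R^d;\R^d)$, where $\psi(F):=(\psi(F_1),\dots,\psi(F_{2^d}))$.
\end{enumerate}
\end{assump}

Here $DW(F)$ is regarded as an element of $V$. The hypotheses of \cite{FSS} imply Assumption~\ref{ass} with $p=2$ and \eqref{eq:va}. Condition \eqref{eq:vb} is a discrete form of the bound on the Kirchhoff stress in \cite{Ball}.

\begin{remark}[Examples]\label{rem:ex}
Fix an $\SO(d)$-invariant function $0\le\chi\in C^\infty_c(V)$ which vanishes near $K$ and is positive on $({\rm O}(d)\setminus\SO(d))Z$. It penalizes reflected cells, as in \cite{FT}. Let
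\[
W_J(F):=\sum_{i<j}J\Big(\frac{|F_i-F_j|}{|z_i-z_j|}\Big)+\chi(F).
\]
Suppose that $J\ge0$ is smooth on $(0,\infty)$, vanishes only at $1$, has $J''(1)>0$, and either is constant near $0$ or tends to $\infty$ there. Then (i)--(iii) hold, and (iv) holds if $\liminf_{r\to\infty}J(r)/r^p>0$. Since $|\psi(F_i)-\psi(F_j)|\le\|\D\psi\|_\infty|F_i-F_j|$, the bound $r|J'(r)|\le c(1+J(r))$ implies \eqref{eq:vb}. Thus the Lennard-Jones potential $J(r)=(r^{-6}-1)^2$ is admissible with $p=0$.

One can also enforce positive determinants. Let $q_j(F):=(1+|F|^2)^{(d+1)/2}/\det(FY_j)$ if $\det(FY_j)>0$, and $q_j(F):=\infty$ otherwise. Expanding $\psi$ at $0$ gives $|Dq_j(F):\psi(F)|\le cq_j\|\D\psi\|_\infty+cq_j^2\|\D^2\psi\|_\infty$. Hence \eqref{eq:vb} is preserved by adding $\sum_j(q_j(F)-2q_j(Z))_+^{d+2}$.
\end{remark}

Fix $s_0>0$ so small that $W$ is finite and comparable to $\dist^2(\cdot,K)$ on $\{\dist(\cdot,K)\le s_0\}$. Given $u\in\A_\eps$, set $y:=\id+\delta u$. A cell is \emph{good} if $\dist(\bD y,K)\le s_0$ on it, and \emph{bad} otherwise. The union of the bad cells is denoted by $\B$. On good cells we define the \emph{local rotation} $R\in\SO(d)$ and the \emph{strain} $G$ by
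\[
|\bD y-RZ|=\dist(\bD y,K),\qquad G=G(u):=\delta^{-1}(\bD y-RZ).
\]
On $\B$ we set $R:=\Id$ and $G:=0$. Note that $R^\top G\in N$.

Let $\Pi$ be the orthogonal projection of $V$ onto $N$. As $DW=0$ on $K$, we have $\Hz=\Pi\Hz\Pi$. The \emph{elasticity tensor} is defined by $E:\Cz E':=(EZ):\Hz(E'Z)$ for $E,E'\in\R^{d\times d}$. Since $\Pi(EZ)=0$ exactly for skew $E$, the tensor $\Cz$ acts only on symmetric parts and is positive definite on symmetric matrices. We set $I(w):=\frac12(\Cz\D^sw,\D^sw)$.

\subsection{Main results}

Fix $T>0$, $\rho,\nu\ge0$ with $\rho+\nu>0$, and sequences $\eps_k,\delta_k\to0$. Write $I_k:=I_{\eps_k\delta_k}$, and let $\partial I_k$ be its $L^2$-gradient in $\A_{\eps_k}$. Given $u^0_k,u^1_k\in\A_{\eps_k}$ with $I_k(u^0_k)<\infty$, we consider the \emph{atomistic equation of motion}
\begin{equation}\label{eq:ode}
\rho\ddot u_k+\nu\dot u_k+\partial I_k(u_k)=0,\qquad u_k(0)=u^0_k,\qquad\rho\dot u_k(0)=\rho u^1_k .
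\end{equation}
Its unique local solution satisfies
\begin{equation}\label{eq:en}
\frac\rho2\|\dot u_k(t)\|^2+I_k(u_k(t))+\nu\int_0^t\|\dot u_k\|^2\dd s=\frac\rho2\|u^1_k\|^2+I_k(u^0_k).
\end{equation}
On bounded time intervals it therefore stays in a compact subset of $\{I_k<\infty\}$, and so it is global.

For $w^0\in H^1_0(\Omega;\R^d)$ and $w^1\in L^2(\Omega;\R^d)$, a \emph{weak solution of the linear momentum equation} is a function $w\in L^\infty(0,T;H^1_0(\Omega;\R^d))\cap H^1(0,T;L^2(\Omega;\R^d))$ with $w(0)=w^0$ and
\begin{equation}\label{eq:pde}
\rho(\partial_tw(t)-w^1,\varphi)+\nu(w(t)-w^0,\varphi)+\int_0^t(\Cz\D^sw,\D\varphi)\dd s=0
\end{equation}
for all $\varphi\in H^1_0(\Omega;\R^d)$ and a.e.\ $t$. It is classical, see \cite[Chapter~II, \S3--4]{T2}, that $w$ exists and is unique, that $w\in C([0,T];H^1_0)$ and $\rho\partial_tw\in C([0,T];L^2)$, and that for all $t$
\begin{equation}\label{eq:enw}
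\frac\rho2\|\partial_tw(t)\|^2+I(w(t))+\nu\int_0^t\|\partial_tw\|^2\dd s=e_0:=\frac\rho2\|w^1\|^2+I(w^0).
\end{equation}
We call the data \emph{well prepared} if $w^0\in H^1_0(\Omega;\R^d)$, $u^0_k\to w^0$ and $u^1_k\to w^1$ in $L^2$, and $I_k(u^0_k)\to I(w^0)$. The relevant scaling parameter is
\[
\eta_k:=\delta_k^{2-p}/\eps_k^{1-p}\quad\text{if }p<1,\qquad\eta_k:=0\quad\text{if }p\ge1 .
\]

\begin{theorem}[Linearization up to the fracture threshold]\label{thm:main}
Let Assumption~\emph{\ref{ass}} hold and let $u_k$ solve \eqref{eq:ode}, where $u^0_k\wto w^0$ and $u^1_k\wto w^1$ weakly in $L^2$ and $\sup_kI_k(u^0_k)<\infty$.

\smallskip
\noindent\underline{\emph{Convergence of solutions:}} If $\eta_k\to0$, then $w^0\in H^1_0(\Omega;\R^d)$ and $u_k\to w$ in $C([0,T];L^q)$ for all $q\in[1,2)$, where $w$ solves \eqref{eq:pde}. If $p\ge\max\{1,\frac{2d}{d+2}\}$, one can take $q=2$.

\smallskip
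\noindent\underline{\emph{Energy convergence:}} If $\eta_k\to0$ and the data are well prepared, then $\dot u_k\to\partial_tw$ in $L^2(0,T;L^2)$ and, uniformly in $t\in[0,T]$, we have $I_k(u_k(t))\to I(w(t))$ and
\[
u_k(t)\to w(t),\qquad\rho\dot u_k(t)\to\rho\partial_tw(t),\qquad G(u_k(t))\to\Pi(\D w(t)Z)\qquad\text{in }L^2 .
\]
If $p\ge1$, also $\bD u_k(t)\to\D w(t)Z$ in $L^p$, uniformly in $t$.

\smallskip
\noindent\underline{\emph{Critical scaling:}} The conclusions of the second part also hold if $\sup_k\eta_k<\infty$, the data are well prepared, and $w|_{[0,T]\times\Omega}$ is the restriction of a $C^3$ function on $\R^{1+d}$.
\end{theorem}

The next two results show that the hypotheses cannot be relaxed.

\begin{theorem}[Optimality of the scaling]\label{thm:scaling}
Let $p\in[0,1)$ and $\rho>0$, and set $\alpha(t):=\int_0^te^{-\nu s/\rho}\dd s$. There is a smooth $W$ satisfying Assumption~\emph{\ref{ass}} with the following properties.
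\begin{enumerate}[label=\emph{(\alph*)}]
\item If $\inf_k\eta_k>0$, there are data with $u^0_k\to0$ and $u^1_k\to w^1\ne0$ in $L^2$ and $\sup_kI_k(u^0_k)<\infty$ such that $u_k\to\alpha w^1$ in $C([0,T];L^2)$.
\item If $\eta_k\to\infty$, such data exist for every $0\neq w^1\in C^\infty_c(\Omega;\R^d)$, and even with $I_k(u^0_k)\to0$.
\end{enumerate}
In both cases, $\alpha w^1$ is not a weak solution of the linear momentum equation.
\end{theorem}

In (b) the data are well prepared, and by finite speed of propagation the solution of \eqref{eq:pde} is smooth if $T$ is small.

\begin{theorem}[Optimality of the stress bound]\label{thm:stress}
Let $d\ge2$ and let $\omega\colon[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There exist $W\in C^\infty(V)$ satisfying Assumption~\emph{\ref{ass}\,(i)--(iv)} with $p=2$ and
\[
W(F)\le c(1+|F|^2),\qquad|DW(F)|\le c(1+|F|^2)\,\omega(|F|),
\]
sequences $\eps_k,\delta_k\to0$, displacements $u^0_k\in\A_{\eps_k}$, and $0\ne w^0\in H^1_0(\Omega;\R^d)$ such that
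\[
\partial I_k(u^0_k)=0,\qquad u^0_k\to w^0\text{ in }L^2,\qquad I_k(u^0_k)\to I(w^0).
\]
Thus, for all $\rho$ and $\nu$, the solutions with the well-prepared data $(u^0_k,0)$ are constant in time, and their limit does not solve \eqref{eq:pde}.
\end{theorem}

\begin{remark}[What remains open]
We do not know whether the regularity of $w$ is needed at the critical scaling, whether (v) can be dropped for $d=1$, or whether the full gradients converge in measure for $p<1$.
\end{remark}

\section{Convergence of solutions}\label{sec:conv}

This section proves the first part of Theorem~\ref{thm:main}. Sections~\ref{sub:key}--\ref{sub:stress} are stationary and provide the basic estimate, compactness, and the limit of the forces. Time enters in Section~\ref{sub:first}.

\subsection{A substitute for geometric rigidity}\label{sub:key}

Let $u\in\A_\eps$ have finite energy, and let $b:=\delta^{-2}\int_\B W(\bD y)\dd x$ be the energy of its bad cells. By Assumption~\ref{ass}\,(i)--(iv),
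\begin{equation}\label{eq:basic}
\|G\|^2\le cI_{\eps\delta}(u),\qquad\int_\B(1+|\bD y|)^p\dd x\le c\delta^2b .
\end{equation}
With $\hat G:=GY$ we have $\D\hat y=R+\delta\hat G$ on good cells, and $|\delta\hat G|\le c$. The functions $u$, $\hat u$, $G$, and $R-\Id$ vanish outside a $c\eps$-neighborhood of $\Omega$. By equivalence of norms on a single cell, $\|u\|_q$ and $\|\hat u\|_q$ are comparable for $q\in[1,2]$, and
\begin{equation}\label{eq:interp}
\|u-\hat u\|_q\le c\eps\|\bD u\|_q\le c\sum_{j=1}^d\|\hat u(\cdot+\eps a_j)-\hat u\|_q .
\end{equation}
For $M>0$ we set $\kappa(M):=\delta(1+M\delta/\eps)^{(1-p)_+}$. For $(\eps,\delta)=(\eps_k,\delta_k)$ this gives
\begin{equation}\label{eq:kappa}
\kappa(M)\le\delta_k+\eta_kM^{1-p}.
\end{equation}
The constants in the next two lemmas are independent of $u$ and $M$.

\begin{lemma}[Extension of the cofactor]\label{lem:cof}
There exist a bounded open set $U\supset\B$ and a field $\Sigma\colon\R^d\to\R^{d\times d}$ with $|\Sigma|\le c$ and $\Sigma=\cof\D\hat y$ a.e.\ outside $U$ such that
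\[
\delta^{-1}|U|+M\|\Div\Sigma\|_1+\int_\B\min\{|\bD u|,M/\eps\}\dd x\le c\,\kappa(M)\,b .
\]
\end{lemma}

\begin{proof}
Let $h:=M\delta$ and $g:=\mathbf 1_\B\min\{|\bD y|,h/\eps\}$. Since $1+g\le(1+|\bD y|)^p(1+h/\eps)^{(1-p)_+}$, \eqref{eq:basic} yields $\int_\B(1+g)\dd x\le c\delta\kappa(M)b$. This bounds the third term. Let $\mathsf M$ be the centered maximal operator and
\[
U:=\{\dist(\cdot,\B)<\eps\}\cup\{\mathsf Mg>1\},\qquad X:=\R^d\setminus U .
\]
The weak $L^1$ estimate for $\mathsf M$ gives $|U|\le c\int_\B(1+g)\dd x$, which bounds the first term.

For $\xi\in\R^d$ consider $f:=\min\{|\hat y-\xi|,h\}$. On any segment inside a simplex, $f$ is a truncated convex function with values in $[0,h]$, so its variation is at most $2h$. Also $|\D f|\le c|\bD y|$. Hence $\int_Q|\D f|\le c\int_Qg$ on bad cells $Q$, and $|\D f|\le c$ on good cells. A ball centered in $X$ which meets $\B$ has radius at least $\eps$, so the cells it meets lie in a fixed multiple of it. It follows that $\mathsf M|\D f|\le c$ on $X$. The standard inequality $|f(x)-f(x')|\le c|x-x'|\big(\mathsf M|\D f|(x)+\mathsf M|\D f|(x')\big)$, used with $\xi=\hat y(x')$, gives a constant $L$ with
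\begin{equation}\label{eq:lip}
\min\{|\hat y(x)-\hat y(x')|,h\}\le L|x-x'|\qquad\text{for all }x,x'\in X .
\end{equation}
With $r:=h/(3L)$, the map $\hat y$ is thus $L$-Lipschitz on pairs of points of $X$ at distance at most $2r$.

On $X':=\{\dist(\cdot,X)<r/4\}$ we define $\tilde y$ componentwise by
\[
\tilde y_j(x):=\min\{\hat y_j(x')+2L|x-x'|\colon x'\in X,\ |x-x'|\le r\}.
\]
Let $x_0\in X$ be closest to $x$ and $s:=|x-x_0|$. Each competitor satisfies
\[
\hat y_j(x')+2L|x-x'|\ge\hat y_j(x_0)+2Ls+L(|x-x'|-3s).
\]
Minimizers therefore satisfy $|x-x'|\le3s<3r/4$, and they are competitors for all points of $X'$ within distance $r/4$ of $x$. So $\tilde y_j$ is locally $2L$-Lipschitz on $X'$, and $\tilde y=\hat y$ on $X$. Set $\zeta:=(1-8\dist(\cdot,X)/r)_+$ and $\Sigma:=\zeta\cof\D\tilde y$, extended by zero. By the Piola identity, $\Div\Sigma=(\cof\D\tilde y)\D\zeta$. As $\D\zeta=0$ a.e.\ on $X$, we get $M\|\Div\Sigma\|_1\le cM|U|/r\le c|U|/\delta$.
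\end{proof}

Fix $\tau_M\in C^1(\R)$ with $\tau_M(s)=s$ for $|s|\le M$, $0\le\tau_M'\le1$, and $|\tau_M|\le2M$.

\begin{lemma}[Directional estimate]\label{lem:key}
Let $w\colon\R^d\to\R^d$ be Lipschitz with compact support and $\delta\|\D w\|_\infty\le1$. Let $|\theta|=1$ and $v:=(\hat u-w)\cdot\theta$. Then
\begin{align*}
\frac1\delta\int_{\R^d}\tau_M'(v)|R^\top\theta-\theta|^2\dd x&+\big\|\partial_\theta(\tau_M(v))-\tau_M'(v)\,\theta\cdot(\hat G-\D w)\theta\big\|_1\\
&\le c\,\kappa(M)\,b+c\,\delta\big(I_{\eps\delta}(u)+\|\D w\|^2\big).
\end{align*}
\end{lemma}

\begin{proof}
Write $\tau=\tau_M$ and take $U$, $X$, $\Sigma$ from Lemma~\ref{lem:cof}. On good cells $|\D v|\le c/\delta$. On a simplex of a bad cell, for each $j$, either $|\partial_j\hat u\cdot\theta|\le2/\delta$ or $v$ is monotone in $x_j$. In the second case $\tau(v)$ has variation at most $4M$ on segments in that direction. Therefore
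\begin{equation}\label{eq:onU}
\int_U|\D(\tau(v))|\dd x\le\frac c\delta|U|+c\int_\B\min\{|\bD u|,M/\eps\}\dd x\le c\,\kappa(M)\,b .
\end{equation}
Since $\tau(v)$ is Lipschitz with compact support,
\begin{equation}\label{eq:piola}
\int_{\R^d}(\Sigma^\top\theta-\theta)\cdot\D(\tau(v))\dd x=-\int_{\R^d}\tau(v)\,\theta\cdot\Div\Sigma\dd x\le c\,\kappa(M)\,b .
\end{equation}
Almost everywhere on $X$ we have $\Sigma=\cof(R+\delta\hat G)$, $\cof R=R$, and $R+\delta\hat G=\Id+\delta\D\hat u$. Hence
\begin{equation}\label{eq:onX}
|\Sigma^\top\theta-\theta-\delta\D v|+|R^\top\theta-\theta-\delta\D v|\le c\delta(|G|+|\D w|)\qquad\text{a.e.\ on }X .
\end{equation}
From \eqref{eq:onU}--\eqref{eq:onX} and Young's inequality we obtain
\[
\delta\int_X\tau'(v)|\D v|^2\dd x\le c\,\kappa(M)\,b+c\delta(\|G\|^2+\|\D w\|^2).
\]
Together with \eqref{eq:onX}, \eqref{eq:basic}, and the bound on $|U|$, this controls the first term of the statement. For the second, the identity $1-\theta\cdot R\theta=\frac12|R^\top\theta-\theta|^2$ gives
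\[
\partial_\theta v=\theta\cdot(\hat G-\D w)\theta-\frac1{2\delta}|R^\top\theta-\theta|^2\qquad\text{a.e.\ on }X .
\]
On $U$ we use \eqref{eq:onU} and $|\hat G|+|\D w|\le c/\delta$.
\end{proof}

\subsection{Compactness}\label{sub:comp}

In Sections~\ref{sub:comp}--\ref{sub:stress} we consider $u_k\in\A_{\eps_k}$ and assume
\begin{equation}\label{eq:bounded}
\sup_k\big(\|u_k\|+I_k(u_k)\big)<\infty,\qquad\eta:=\limsup_{k\to\infty}\eta_k<\infty .
\end{equation}
The objects associated with $u_k$ are denoted by $y_k$, $R_k$, $G_k$, $\B_k$, and $b_k$.

\begin{proposition}[Compactness and lower bound]\label{prop:comp}
We have $R_k\to\Id$ in measure. Moreover, there exist $u\in L^2(\Omega;\R^d)$, $E\in L^2(\Omega;\R^{d\times d}_{\rm sym})$, and $b\ge0$ such that, along a subsequence,
\[
u_k\to u\text{ in }L^q\text{ for }q\in[1,2),\qquad G_k\wto\Pi(EZ)\text{ in }L^2,\qquad b_k\to b,
\]
and the following holds.
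\begin{enumerate}[label=\emph{(\alph*)}]
\item $\frac12(\Cz E,E)+b\le\liminf_kI_k(u_k)$.
\item For all Lipschitz $w$ with compact support, $M>0$, $|\theta|=1$, and $\phi\in W^{1,\infty}(\R^d)$, the function $v:=(u-w)\cdot\theta$ satisfies
\begin{equation}\label{eq:defect}
\Big|\int_{\R^d}\big(\tau_M(v)\,\partial_\theta\phi+\phi\,\tau_M'(v)\,\theta\cdot(E-\D^sw)\theta\big)\dd x\Big|\le c\,\|\phi\|_\infty\,\eta M^{1-p}\,b .
\end{equation}
These inequalities imply, for all $S\in W^{1,\infty}(\R^d;\R^{d\times d}_{\rm sym})$, that
\begin{equation}\label{eq:defect2}
|(E,S)+(u,\Div S)|\le c\|S\|_{W^{1,\infty}}\Big(\eta M^{1-p}b+\frac{\|u-w\|}M\big(\|u-w\|+\|E-\D^sw\|\big)\Big).
\end{equation}
\item If $\eta=0$, or if $u$ is Lipschitz on $\R^d$, then $u\in H^1_0(\Omega;\R^d)$ and $E=\D^su$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Rotations and displacements.} We apply Lemma~\ref{lem:key} with $w=0$. For fixed $M$, its right-hand side is bounded by \eqref{eq:kappa}. Hence $\int_{\{|\hat u_k|\le M\}}|R_k-\Id|^2\to0$. Since $|\{|\hat u_k|>M\}|\le c/M^2$, we get $R_k\to\Id$ in measure.

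The lemma also bounds $\|\partial_\theta(\tau_M(\hat u_k\cdot\theta))\|_1$ uniformly in $k$, while $\|\tau_M(\hat u_k\cdot\theta)-\hat u_k\cdot\theta\|_1\le c/M$. Thus, for every unit vector $\theta$,
\[
\lim_{h\to0}\sup_k\|(\hat u_k(\cdot+h\theta)-\hat u_k)\cdot\theta\|_1=0 .
\]
Given $\theta$ and $\gamma>0$, choose a basis of unit vectors $\theta_1,\dots,\theta_d$ with $|\theta_j-\theta|\le\gamma$. Split a translation by $z$ into translations along the $\theta_j$, and replace $\hat u_k\cdot\theta$ by $\hat u_k\cdot\theta_j$ in the $j$-th one. This gives
\[
\limsup_{z\to0}\sup_k\|(\hat u_k(\cdot+z)-\hat u_k)\cdot\theta\|_1\le c\gamma .
\]
As $\gamma$ and $\theta$ are arbitrary, $(\hat u_k)_k$ is precompact in $L^1$ by the Fr\'echet--Kolmogorov theorem. By \eqref{eq:interp}, $\eps_k\|\bD u_k\|_1\to0$, and along a subsequence $u_k$ and $\hat u_k$ converge in $L^1$ to the same limit $u$. The $L^2$-bound upgrades this to $L^q$, $q<2$.

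\emph{Step 2: Structure of the limiting strain.} We may assume $b_k\to b$ and $G_k\wto G$ in $L^2$. Then $R_k^\top G_k\wto G$, so $G\in N$ a.e. Take indices with $z_i-z_j=z_{i'}-z_{j'}$, and set $z:=z_{i'}-z_i$ and $\ell(F):=(F_i-F_j)-(F_{i'}-F_{j'})$. Choose $c_0$ such that $2|\bD u_k|\le c_0/\delta_k$ on good cells. Let $D_k$ equal $(\bD u_k)_i-(\bD u_k)_j$ where this vector has length at most $c_0/\delta_k$, and zero elsewhere. On good cells,
\[
\ell(G_k)=\ell(\bD u_k)=D_k-D_k(\cdot+\eps_kz).
\]
On $\B_k$, the first and last expressions differ by at most $2c_0/\delta_k$. For $\phi\in C_c^\infty(\R^d)$ we conclude, using $|\B_k|\le c\delta_k^2$, that
\[
\Big|\int_{\R^d}\phi\,\ell(G_k)\dd x\Big|\le c\|\phi\|_{W^{1,\infty}}\big(\eps_k\|\bD u_k\|_1+|\B_k|/\delta_k\big)\to0 .
\]
So $\ell(G)=0$ for all such $\ell$, which means that $G=E'Z$ for a matrix field $E'$. Let $E$ be the symmetric part of $E'$. Then $G=\Pi G=\Pi(EZ)$. Since $G_k$ is constant on cells and the cell average $\bar Y$ of $Y$ satisfies $Z\bar Y=\Id$, we also have $\hat G_k\wto G\bar Y=E'$.

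\emph{Step 3: Proof of \emph{(a)}.} Let $\chi_k$ be the indicator of $\{|G_k|\le\delta_k^{-1/2}\}$ and $\tilde G_k:=\chi_kR_k^\top G_k\in N$. Then $\tilde G_k\wto G$. Frame indifference and Taylor expansion at $Z$ give
\begin{equation}\label{eq:lower}
I_k(u_k)\ge\tfrac12(\Hz\tilde G_k,\tilde G_k)+c^{-1}\|(1-\chi_k)G_k\|^2+b_k-o(1),
\end{equation}
and (a) follows by weak lower semicontinuity.

\emph{Step 4: Proof of \emph{(b)} and \emph{(c)}.} Multiply the function inside the $L^1$-norm in Lemma~\ref{lem:key} by $\phi$ and integrate by parts. With $v_k:=(\hat u_k-w)\cdot\theta$, we have $\tau_M(v_k)\to\tau_M(v)$ and $\tau_M'(v_k)\to\tau_M'(v)$ boundedly in measure. Hence $\hat G_k\wto E'$ and \eqref{eq:kappa} give \eqref{eq:defect}.

It suffices to prove \eqref{eq:defect2} for $S=\phi\,\theta\otimes\theta$, since finitely many matrices $\theta\otimes\theta$ span $\R^{d\times d}_{\rm sym}$. In this case
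\[
(E,S)+(u,\Div S)=\int_{\R^d}\big(v\,\partial_\theta\phi+\phi\,\theta\cdot(E-\D^sw)\theta\big)\dd x,
\]
and we use \eqref{eq:defect} together with $|v-\tau_M(v)|\le v^2/M$ and $|1-\tau_M'(v)|\le|v|/M$.

If $\eta=0$, take $w=0$ and $M\to\infty$ in \eqref{eq:defect2}. If $\eta>0$ and $u$ is Lipschitz, then $p<1$, and we take $w=u$ and $M\to0$. In both cases $\D^su=E$ as distributions on $\R^d$. Korn's inequality gives $u\in H^1(\R^d;\R^d)$. Since $u=0$ a.e.\ outside the Lipschitz domain $\Omega$, (c) follows.
\end{proof}

\begin{lemma}[Strong convergence]\label{lem:strong}
In the situation of Proposition~\emph{\ref{prop:comp}\,(c)}, the following holds.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $I_k(u_k)\to I(u)$, then $G_k\to\Pi(\D uZ)$ in $L^2$ and, if $p\ge1$, $\bD u_k\to\D uZ$ in $L^p$.
\item If $p\ge\max\{1,\frac{2d}{d+2}\}$, then $u_k\to u$ in $L^2$.
\end{enumerate}
\end{lemma}

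\begin{proof}
If $I_k(u_k)\to I(u)$, then \eqref{eq:lower} and the positivity of $\Hz$ on $N$ show that $b_k\to0$, $(1-\chi_k)G_k\to0$, and $\tilde G_k\to G$ in $L^2$. Hence $G_k\to G=\Pi(\D uZ)$ and $\hat G_k\to E'$ in $L^2$.

Now let $p\ge1$. The proof of \eqref{eq:lip} then also works with $h=\infty$. It yields sets $U_k\supset\B_k$, contained in a fixed ball, such that $|U_k|\le c\delta_k^2b_k$ and $\hat y_k$ is $L$-Lipschitz outside $U_k$. Let $\tilde y_k=\id+\delta_k\tilde u_k$ be a $c$-Lipschitz extension of $\hat y_k|_{\R^d\setminus U_k}$ to $\R^d$. By \eqref{eq:basic},
\begin{equation}\label{eq:trunc}
\|\D\hat u_k-\D\tilde u_k\|_p^p\le c\,\delta_k^{-p}\int_{U_k}(1+|\bD y_k|)^p\dd x\le c\,\delta_k^{2-p}b_k .
\end{equation}
Set $\Theta(F):=F-\cof F$ and $f_k:=\delta_k^{-1}\Theta(\D\tilde y_k)$. The Piola identity gives $\Delta\tilde u_k=\Div f_k$, so $\|\D\tilde u_k\|\le\|f_k\|$ and $\|\D\tilde u_k-\D\tilde u_l\|\le\|f_k-f_l\|$. We have $\int_{U_k}|f_k|^2\le cb_k$, and outside $U_k$
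\[
f_k=\delta_k^{-1}R_k\,\Theta(\Id+\delta_kR_k^\top\hat G_k),\qquad|f_k|\le c|G_k| .
\]
In particular, $(\tilde u_k)_k$ is bounded in $H^1$. For (b) we may assume $p<2$. Then $\hat u_k-\tilde u_k\to0$ in $L^2$ by \eqref{eq:trunc} and the Sobolev inequality. So $(\hat u_k)_k$ is precompact in $L^2$, and \eqref{eq:interp} concludes.

In case (a), dominated convergence gives $f_k\to D\Theta(\Id)E'$ in $L^2$, so $\D\tilde u_k$ converges in $L^2$. By \eqref{eq:trunc}, $\D\hat u_k$ converges in $L^p$, necessarily to $\D u$. If $F_k$ denotes the cellwise average of $\D u$, equivalence of norms on a cell gives $\|\bD u_k-F_kZ\|_p\le c\|\D\hat u_k-F_k\|_p\to0$.
\end{proof}

\subsection{Limit of $\partial I_k(u_k)$}\label{sub:stress}

Given $\varphi\in C^\infty_c(\Omega;\R^d)$, we define for $x\in\Lat_{\eps_k}$
\begin{equation}\label{eq:test}
\varphi_k(x):=\varphi(x)\ \text{ if \eqref{eq:va} holds},\qquad\varphi_k(x):=\varphi(y_k(x))\ \text{ otherwise}.
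\end{equation}
Since $y_k(x)=x$ outside $\Omega$, in both cases $\varphi_k\in\A_{\eps_k}$.

\begin{lemma}[Linearization of the forces]\label{lem:stress}
Under \eqref{eq:bounded}, $(\partial I_k(u_k),\varphi_k)-(\Hz G_k,\D\varphi Z)\to0$. This difference is bounded by a constant depending on the sequence only through $\sup_kI_k(u_k)$.
\end{lemma}

\begin{proof}
We have $(\partial I_k(u_k),\varphi_k)=(\sigma_k,\bD\varphi_k)$ with $\sigma_k:=\delta_k^{-1}DW(\bD y_k)$. We claim that
\[
|DW(\bD y_k):\bD\varphi_k|\le c\,(1+W(\bD y_k)).
\]
This is clear under \eqref{eq:va}. Otherwise, on a cell whose deformed corners have mean $\bar y$, we have $\bD\varphi_k=P\psi(\bD y_k)$ with $\psi:=\eps_k^{-1}\varphi(\bar y+\eps_k\,\cdot)$. Here $|\D\psi|\le c$ and $|\D^2\psi|\le c\eps_k$. The energy bound gives $W(\bD y_k)\le c\eps_k^{-d}$, so the claim follows from \eqref{eq:vb}. Consequently, the bad cells contribute at most $c\delta_kb_k$.

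On good cells, $\sigma_k=\delta_k^{-1}R_kDW(Z+\delta_kR_k^\top G_k)$, so $|\sigma_k|\le c|G_k|$, and also $|\bD\varphi_k|\le c$. Recall that $|\B_k|\to0$, that $R_k\to\Id$ and $\delta_ku_k\to0$ in measure, and that $(G_k)_k$ is bounded in $L^2$. Taylor expansion therefore gives $\sigma_k-\Hz G_k\to0$ and $\bD\varphi_k\to\D\varphi Z$ in measure. Hence $\mathbf 1_{\R^d\setminus\B_k}\sigma_k:\bD\varphi_k-\Hz G_k:(\D\varphi Z)$ tends to zero in measure. It is bounded in $L^2$ and supported in a fixed ball, so it tends to zero in $L^1$.
\end{proof}

\subsection{Proof of the first part of Theorem~\ref{thm:main}}\label{sub:first}

Let $u_k$ solve \eqref{eq:ode}. For later use, we first assume only $\sup_k\eta_k<\infty$. By \eqref{eq:en} and $\rho+\nu>0$, the quantities
\[
I_k(u_k(t)),\qquad\sqrt\rho\,\|\dot u_k(t)\|,\qquad\|u_k(t)\|,\qquad\int_0^T\|\dot u_k\|^2\dd s
\]
are bounded uniformly in $k$ and $t\in[0,T]$. Proposition~\ref{prop:comp} and the Arzel\`a--Ascoli theorem give a subsequence with $u_k\to u$ in $C([0,T];L^q)$ for $q<2$, where $u(0)=w^0$. We may also assume that
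\begin{equation}\label{eq:weak}
\dot u_k\wto\partial_tu,\quad G_k\wto G\quad\text{in }L^2(0,T;L^2),\qquad b_k\wto b\quad\text{in }L^2(0,T).
\end{equation}
Define $\varphi_k(t)$ by \eqref{eq:test}. Then $\|\varphi_k(t)-\varphi\|\le c(\eps_k+\delta_k)$ and $\|\dot\varphi_k(t)\|\le c\delta_k\|\dot u_k(t)\|$. By \eqref{eq:ode},
\[
\frac{\dd}{\dd t}\rho(\dot u_k,\varphi_k)+\nu(\dot u_k,\varphi_k)+(\partial I_k(u_k),\varphi_k)=\rho(\dot u_k,\dot\varphi_k)=O(\delta_k).
\]
Integrating and using Lemma~\ref{lem:stress} with dominated convergence, we find that, uniformly in $t$,
\begin{equation}\label{eq:approx}
\rho(\dot u_k(t)-u^1_k,\varphi)+\nu(u_k(t)-u^0_k,\varphi)+\int_0^t(\Hz G_k,\D\varphi Z)\dd s\to0 .
\end{equation}
Hence, for a.e.\ $t$ and, by density, for all $\varphi\in H^1_0(\Omega;\R^d)$,
\begin{equation}\label{eq:limit}
\rho(\partial_tu(t)-w^1,\varphi)+\nu(u(t)-w^0,\varphi)+\int_0^t(\Hz G,\D\varphi Z)\dd s=0 .
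\end{equation}

Now let $\eta_k\to0$. For each $t$, Proposition~\ref{prop:comp} applies to every subsequence of $(u_k(t))_k$. It shows that $u(t)\in H^1_0(\Omega;\R^d)$, $I(u(t))\le c$, and $G_k(t)\wto\Pi(\D^su(t)Z)$. Thus $w^0\in H^1_0(\Omega;\R^d)$, and \eqref{eq:limit} says that $u$ is a weak solution. By uniqueness, $u=w$ and the whole sequence converges. If $p\ge\max\{1,\frac{2d}{d+2}\}$, Lemma~\ref{lem:strong}\,(b) gives $u_k(t_k)\to w(t)$ in $L^2$ whenever $t_k\to t$. This is convergence in $C([0,T];L^2)$.\qed

\section{Energy convergence}\label{sec:energy}

In this section the data are well prepared, so that the right-hand side of \eqref{eq:en} tends to $e_0$. We treat the case $\eta_k\to0$ first and then reduce the critical case to the same argument.

\subsection{Proof of the second part of Theorem~\ref{thm:main}}\label{sub:second}

Let $t_k\to t$. By continuity, \eqref{eq:pde} holds at every time. Comparing it with \eqref{eq:approx} gives $\rho\dot u_k(t_k)\wto\rho\partial_tw(t)$ in $L^2$. Together with \eqref{eq:weak} and Proposition~\ref{prop:comp}\,(a),\,(c), this yields
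\begin{gather*}
\liminf_{k\to\infty}\rho\|\dot u_k(t_k)\|^2\ge\rho\|\partial_tw(t)\|^2,\qquad\liminf_{k\to\infty}I_k(u_k(t_k))\ge I(w(t)),\\
\liminf_{k\to\infty}\nu\int_0^{t_k}\|\dot u_k\|^2\dd s\ge\nu\int_0^t\|\partial_tw\|^2\dd s .
\end{gather*}
The left-hand side of \eqref{eq:en} at time $t_k$ converges to that of \eqref{eq:enw} at time $t$. So each of the three terms converges to its lower bound. In particular, $\rho\dot u_k(t_k)\to\rho\partial_tw(t)$ strongly, and Lemma~\ref{lem:strong}\,(a) applies to $u_k(t_k)$. As $(t_k)_k$ is arbitrary and the limits are continuous in time, these convergences are uniform. Finally, $\dot u_k\to\partial_tw$ in $L^2(0,T;L^2)$ follows from the first term if $\rho>0$ and from the third if $\nu>0$. Integrating in time, we obtain $u_k\to w$ in $C([0,T];L^2)$.\qed

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}: the critical scaling}

We may assume $p<1$. Let $u$, $G$, and $b$ be as in \eqref{eq:weak}. It suffices to show that $u=w$ and $G=\Pi(\D^swZ)$. Indeed, the zero extension of $w(t)$ is Lipschitz, so Proposition~\ref{prop:comp}\,(c) is then available and Section~\ref{sub:second} applies unchanged.

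\emph{Step 1: Properties of the limit.} The triples $\xi_k(t):=(\sqrt\rho\,\dot u_k(t),G_k(t),b_k(t))$ are uniformly bounded in a separable Hilbert space $\mathcal H$, and they converge weakly in $L^2(0,T;\mathcal H)$ to $\xi:=(\sqrt\rho\,\partial_tu,G,b)$. By Fatou's lemma, for a.e.\ $t$ we have $\langle\xi(t),h\rangle\le\limsup_k\langle\xi_k(t),h\rangle$ for all $h$ in a countable dense set, hence for all $h\in\mathcal H$. By the Hahn--Banach theorem, $\xi(t)$ lies in the closed convex hull of the weak cluster points of $(\xi_k(t))_k$.

By Proposition~\ref{prop:comp} and \eqref{eq:en}, each cluster point has the form $(\zeta,\Pi(EZ),b)$, satisfies \eqref{eq:defect} with $u=u(t)$, and satisfies
\[
\tfrac12\|\zeta\|^2+\tfrac12(\Cz E,E)+b+\nu\int_0^t\|\partial_tu\|^2\dd s\le e_0 .
\]
The map $E\mapsto\Pi(EZ)$ is linear and injective on symmetric matrices, so these conditions define a closed convex subset of $\mathcal H$. Hence, for a.e.\ $t$, we have $G(t)=\Pi(E(t)Z)$, the triple $(u(t),E(t),b(t))$ satisfies \eqref{eq:defect} and thus \eqref{eq:defect2}, and
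\begin{equation}\label{eq:enu}
\frac\rho2\|\partial_tu(t)\|^2+\frac12(\Cz E(t),E(t))+b(t)+\nu\int_0^t\|\partial_tu\|^2\dd s\le e_0 .
\end{equation}

\emph{Step 2: Relative energy.} Extend $S:=\Cz\D^sw$ from $[0,T]\times\Omega$ to a symmetric $C^2_c$ field on $\R^{1+d}$. Set $z:=u-w$ and
\[
\mathcal R(t):=\frac\rho2\|\partial_tz\|^2+\frac12\big(\Cz(E-\D^sw),E-\D^sw\big)+b+\nu\int_0^t\|\partial_tz\|^2\dd s .
\]
Adding \eqref{eq:enw} and \eqref{eq:enu}, we get
\[
\mathcal R(t)\le2e_0-\rho(\partial_tu,\partial_tw)-(E,S)-2\nu\int_0^t(\partial_tu,\partial_tw)\dd s .
\]
By \eqref{eq:limit}, $\rho\partial_tu$ belongs to $H^1(0,T;H^{-1})$, with initial value $\rho w^1$ and derivative $\Div(\Cz E)-\nu\partial_tu$. We pair it with $\partial_tw\in C^1([0,T];H^1_0)$ and use $\rho\partial_{tt}w+\nu\partial_tw=\Div S$ in $\Omega$. This gives
\[
\rho(\partial_tu,\partial_tw)+2\nu\int_0^t(\partial_tu,\partial_tw)\dd s=\rho\|w^1\|^2+\int_0^t\big((\partial_tu,\Div S)-(E,\partial_tS)\big)\dd s .
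\]
Integrate by parts in time and note that $-(w^0,\Div S(0))=2I(w^0)$. With $\mathcal D_t(S'):=(E(t),S')+(u(t),\Div S')$ we arrive at
\begin{equation}\label{eq:rel}
\mathcal R(t)\le-\mathcal D_t(S(t))+\int_0^t\mathcal D_s(\partial_tS(s))\dd s\qquad\text{for a.e.\ }t .
\end{equation}

\emph{Step 3: Gronwall argument.} Since $p<1$, we can fix $M$ in \eqref{eq:defect2} so small that, by Young's inequality,
\[
|\mathcal D_t(S(t))|+|\mathcal D_t(\partial_tS(t))|\le\tfrac12\mathcal R(t)+c\|z(t)\|^2 .
\]
Then \eqref{eq:rel} gives $\mathcal R(t)\le c\|z(t)\|^2+c\int_0^t(\mathcal R+\|z\|^2)\dd s$. Let $m(t):=\int_0^t\|\partial_tz\|^2\dd s$. As $z(0)=0$, we have $\|z(t)\|^2\le Tm(t)$ and, for every $\gamma>0$,
\[
\|z(t)\|^2=2\int_0^t(z,\partial_tz)\dd s\le\gamma m(t)+\frac T\gamma\int_0^tm\dd s .
\]
If $\nu>0$, then $m\le\mathcal R/\nu$. If $\rho>0$, then $m(t)\le\frac2\rho\int_0^t\mathcal R\dd s$. In either case, a small $\gamma$ yields $\mathcal R(t)\le c\int_0^t\mathcal R\dd s$. Hence $\mathcal R=0$, so that $u=w$ and $E=\D^sw$.\qed

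\section{Optimality}\label{sec:opt}

Both counterexamples are exact solutions of \eqref{eq:ode}. They start from the energies $W_J$ of Remark~\ref{rem:ex}, with $J$ constant near $0$, so that $W_J$ is smooth.

\subsection{Proof of Theorem~\ref{thm:scaling}}

We cut the crystal into pieces which exert no forces on each other. Choose $\gamma\ge2$ with $2/\gamma\le|z_i-z_j|\le\gamma/2$ for $i\ne j$. Choose $J$ with bounded derivative, comparable to $r^p$ for $r\ge2$, and constant on each interval $[\gamma^{3n-1},\gamma^{3n+1}]$, $n\ge1$. Then $W:=W_J$ satisfies Assumption~\ref{ass} with \eqref{eq:va}.

Let $f\ne0$ be a finite linear combination, with coefficients in $\R^d$, of indicators of cubes compactly contained in $\Omega$. Let $\mathcal M_k$ consist of all corners of those cells on whose corners $f$ is not constant. Then $\#\mathcal M_k\le c_f\eps_k^{1-d}$, and $\mathcal M_k\subset\Omega$ for large $k$. Since $\inf_k\eta_k>0$, we have $\delta_k/\eps_k\to\infty$. Set $m:=4T\|f\|_\infty$. For large $k$, choose $m_k\in[m,\gamma^3m]$ with $m_k\delta_k/\eps_k=\gamma^{3n}$ for some integer $n\ge1$. Fix a unit vector $\theta$ and define
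\[
u_k(t,x):=m_k\theta\quad\text{if }x\in\mathcal M_k,\qquad u_k(t,x):=\alpha(t)f(x)\quad\text{otherwise}.
\]
Consider two corners of one cell. If both or neither belong to $\mathcal M_k$, they have the same displacement, and the corresponding argument of $J$ is $1$. Otherwise, since $|\alpha f|\le m_k/4$ on $[0,T]$, this argument lies in $(\gamma^{3n-1},\gamma^{3n+1})$ for large $k$. In both cases $J'$ vanishes. Moreover, $\bD y_k$ either equals $Z$ or is large, so $D\chi(\bD y_k)=0$. Hence $\partial I_k(u_k(t))=0$. As $\rho\ddot\alpha+\nu\dot\alpha=0$, the function $u_k$ solves the equation of motion on $[0,T]$.

Clearly $u_k\to\alpha f$ in $C([0,T];L^2)$ and $\dot u_k(0)\to f$ in $L^2$, and
\[
I_k(u_k(0))\le c_f\,\delta_k^{-2}\eps_k(\delta_k/\eps_k)^p=c_f/\eta_k .
\]
This proves (a) with $w^1=f$. For (b), approximate $w^1$ in $L^2$ by such functions $f$ and take a diagonal sequence. Finally, if $\alpha w^1$ were a weak solution, then $w^1\in H^1_0$, and \eqref{eq:pde} with $\varphi=w^1$ would give $I(w^1)=0$, that is, $w^1=0$.\qed

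\subsection{Proof of Theorem~\ref{thm:stress}}

We hold a piecewise affine displacement in equilibrium by a truss of small volume. In each cell of the truss, one atom is moved far away. The discrete gradients of these cells are then large, and $W$ can be modified near them.

Let $W_0:=W_J$ with $J(r)=(r-1)^2$ for $r\ge\frac12$. Fix a ball $B(x_0,6r_0)\subset\Omega$ and a continuous piecewise affine scalar function $\phi\ne0$ supported in $B(x_0,r_0)$. Let $\Gamma$ be the union of the faces of the finitely many simplices which make up its support and on which it is affine. Set $w^0:=\phi\,a_1$. In Steps 1--4, $\delta$ is small, $L$ is large,
\[
\beta:=\delta^3/L^2,
\]
and $\eps$ is sufficiently small depending on $\delta$ and $L$. Constants are independent of these parameters. Let $y:=\id+\delta w^0$. Both $y$ and the interpolation $\hat y$ of its lattice values are $2$-bi-Lipschitz maps of $\R^d$. For $v\colon\Lat_\eps\to\R^d$ we put $v^\sharp:=\hat v\circ\hat y^{-1}$. By a \emph{rigid field} we mean an affine map with skew gradient.

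\emph{Step 1: Residual forces.} Let $\Phi(v):=\int_{\R^d}DW_0(\bD y):\bD v\dd x$. We have $|DW_0(\bD y)|\le c\delta$, and the columns of $DW_0$ sum to zero. Hence the coefficient of $v(x)$ in $\Phi(v)$ is at most $c\delta\eps^{d-1}$, and it vanishes if $y$ is affine on the union of the cells around $x$. By frame indifference, $DW_0(\bD y):\bD(r\circ y)=0$ for every rigid field $r$. Therefore
\[
|\Phi(v)|\le c\delta\eps^{d-1}\sum_{\dist(x,\Gamma)\le c\eps}|v(x)-r(y(x))|\le\frac{c\delta}\eps\int_{\{\dist(\cdot,y(\Gamma))<c\eps\}}|v^\sharp-r|\dd x .
\]
The set $y(\Gamma)$ lies in a fixed number of hyperplanes. Lemma~\ref{lem:truss} provides a compact set $\mathcal T\subset B(x_0,5r_0)$, independent of $\eps$, with $|\mathcal T|\le c\beta$ and
\begin{equation}\label{eq:Phi}
|\Phi(v)|\le\frac{c\delta}\beta\int_{\mathcal T}|\D^sv^\sharp|\dd x .
\end{equation}

\emph{Step 2: Blocks.} For $m\in2\Lat_\eps$ consider the block $\mathcal Q_m:=m+\eps A[-1,1]^d$. Let $\mathcal M$ be the set of those $m$ for which $\hat y(\mathcal Q_m)$ meets $\mathcal T$, and call the cells of these blocks \emph{marked}. For small $\eps$, they lie in $\Omega$ and have total volume at most $c\beta$. Let $\mathcal E_m$ consist of all pairs of lattice points different from $m$ which are corners of a common cell of $\mathcal Q_m$, together with the \emph{long pair} $\{m-\eps a_1,m+\eps a_1\}$. For a pair $e=\{x,x'\}$ define the elongation
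\[
\ell_e(v):=\frac{v(x)-v(x')}\eps\cdot\frac{y(x)-y(x')}{|y(x)-y(x')|}.
\]
We claim that for each $v$ and $m$ there is a rigid field $r_m$ with
\begin{equation}\label{eq:block}
|v(x)-r_m(y(x))|\le c\eps\sum_{e\in\mathcal E_m}|\ell_e(v)|\qquad\text{for all }x\in\Lat_\eps\cap\mathcal Q_m\setminus\{m\}.
\end{equation}
By scaling, let $\eps=1$. Suppose first that $\delta=0$ and that all elongations vanish. The corners of a cell other than $m$ affinely span $\R^d$, so $v$ agrees on them with a rigid field. If $d\ge3$, two cells with a common facet share corners other than $m$ which span a hyperplane, so their rigid fields coincide. If $d=2$, the four points $m\pm a_1$, $m\pm a_2$ form two triangles with the long pair as a common side. So $v$ is rigid on these points, and each cell contains two of them. Thus in both cases the kernel of $v\mapsto(\ell_e(v))_e$ consists of the rigid fields.

For small $\delta$, the relative positions of the points change by $O(\delta)$. The map $v\mapsto(\ell_e(v))_e$ then remains uniformly injective on the orthogonal complement of the above kernel. This space remains complementary to the fields $r\circ y$, on which the map vanishes. This proves \eqref{eq:block}.

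\emph{Step 3: Balancing tensions.} Let $\Phi'(v)$ be defined like $\Phi(v)$, but integrating only over unmarked cells. Let $v'(m):=r_m(y(m))$ for $m\in\mathcal M$ and $v':=v$ elsewhere, so that $\Phi'(v)=\Phi'(v')$. By \eqref{eq:block}, both $|\D^s(v')^\sharp|$ on $\hat y(\mathcal Q_m)$ and $\delta^{-1}|DW_0(\bD y):\bD v'|$ on $\mathcal Q_m$ are at most $c\sum_{e\in\mathcal E_m}|\ell_e(v)|$. Applying \eqref{eq:Phi} to $v'$, we get
\[
|\Phi'(v)|\le\frac{c\delta}\beta\,\eps^d\sum_{m\in\mathcal M}\sum_{e\in\mathcal E_m}|\ell_e(v)| .
\]
By the Hahn--Banach theorem there are numbers $t_{m,e}$ with $|t_{m,e}|\le c\delta/\beta=cL^2/\delta^2$ and
\begin{equation}\label{eq:balance}
\Phi'(v)+\eps^d\det A\sum_{m\in\mathcal M}\sum_{e\in\mathcal E_m}t_{m,e}\,\ell_e(v)=0\qquad\text{for all }v .
\end{equation}

\emph{Step 4: Moving the centers.} Define $y^*(m):=y(m)+\eps L_ma_1$ for $m\in\mathcal M$, with $L_m\in[L,2L]$ to be chosen, and $y^*:=y$ at all other lattice points. Let $\ell^*_e$ be the elongations computed with $y^*$. Because $w^0$ is parallel to $a_1$, the points $y(m-\eps a_1)$, $y(m+\eps a_1)$, $y^*(m)$ lie on a line in this order. Consequently,
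\[
\ell_{\{m-\eps a_1,m+\eps a_1\}}=\ell^*_{\{m,m-\eps a_1\}}-\ell^*_{\{m,m+\eps a_1\}},
\]
while $\ell_e=\ell_e^*$ for the other pairs in $\mathcal E_m$. After this substitution, each pair in \eqref{eq:balance} consists of two corners of a marked cell, and we assign it to one such cell of its block. Write $\lambda(F):=(|F_i-F_j|)_{i<j}$ and $F^Q:=\bD y^*|_Q$. We obtain vectors $t^Q$ with $|t^Q|\le cL^2/\delta^2$ and
\begin{equation}\label{eq:balance2}
\Phi'(v)+\sum_{Q\text{ marked}}\int_Q\sum_{i<j}t^Q_{ij}\,D\lambda_{ij}(F^Q):\bD v\dd x=0\qquad\text{for all }v .
\end{equation}
The vectors $\lambda^Q:=\lambda(F^Q)$ have positive entries and length comparable to $L$. Their large entries are exactly those involving the index of the corner $m$. As $2^d\ge4$, this determines that index, so the cells of one block have distinct $\lambda^Q$. Each $\lambda^Q$ depends injectively on $L_m$. Choosing the $L_m$ one after another and avoiding finitely many values, we make all $\lambda^Q$ distinct.

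Write $W_0=\Psi\circ\lambda+\chi$ with $\Psi(\lambda):=\sum_{i<j}J(\lambda_{ij}/|z_i-z_j|)$, so that $|\D\Psi(\lambda^Q)|\le cL$. Fix a smooth compactly supported function $\zeta$ equal to $1$ near $0$, and set
\[
g(\lambda):=\sum_{Q\text{ marked}}\zeta\Big(\frac{\lambda-\lambda^Q}s\Big)\big(t^Q-\D\Psi(\lambda^Q)\big)\cdot(\lambda-\lambda^Q).
\]
For small $s>0$ the summands have disjoint supports. Then $g\circ\lambda$ is smooth, $\SO(d)$-invariant, and supported in a shell $\{L/c_1\le|F|\le c_1L\}$. Moreover,
\begin{equation}\label{eq:bump}
|g\circ\lambda|\le1,\qquad|D(g\circ\lambda)|\le cL^2/\delta^2,\qquad\D(\Psi+g)(\lambda^Q)=t^Q .
\end{equation}

\emph{Step 5: Conclusion.} Take small $\delta_k\to0$. Choose $L_k\to\infty$ such that $\omega(L_k/c_1)\ge\delta_k^{-2}$ and such that the shells are pairwise disjoint, lie in $\{W_0\ge2\}\cap\{|F|>|Z|+1\}$, and avoid the support of $\chi$. Then choose $\eps_k$ small enough for Steps 1--4 and with $\eps_kL_k/\delta_k\to0$. Define
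\[
W:=W_0+\sum_kg_k\circ\lambda,\qquad u^0_k:=\delta_k^{-1}(y^*_k-\id)\in\A_{\eps_k}.
\]
By \eqref{eq:bump}, $W$ satisfies (i)--(iv) with $p=2$ and the stated bounds. On unmarked cells, $\bD y_k^*=\bD y_k$ lies outside all shells. Hence \eqref{eq:balance2} and \eqref{eq:bump} give $\partial I_k(u^0_k)=0$. At lattice points, $|u^0_k-w^0|\le c\eps_kL_k/\delta_k$, so $u^0_k\to w^0$ in $L^2$. The marked cells contribute at most $c\beta_kL_k^2/\delta_k^2=c\delta_k$ to $I_k(u^0_k)$. On unmarked cells the energy density is bounded, and it equals $\delta_k^{-2}W_0(Z+\delta_k\D w^0Z)$ outside a $c\eps_k$-neighborhood of $\Gamma$. Therefore $I_k(u^0_k)\to I(w^0)$. The constant function $w^0$ violates \eqref{eq:pde} with $w^1=0$ and $\varphi=w^0$, since $I(w^0)>0$.\qed

\appendix
\section{}

\begin{lemma}[A truss of small volume]\label{lem:truss}
Let $d\ge2$ and let $\Gamma\subset\overline{B(x_0,r_0)}$ be compact and contained in $n$ hyperplanes. For $0<\beta<\beta_0(d,r_0)$ there is a compact set $\mathcal T\subset B(x_0,5r_0)$ with $|\mathcal T|\le c\beta$ such that
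\[
\inf_{r\text{ \rm rigid}}\ \frac1h\int_{\{\dist(\cdot,\Gamma)<h\}}|v-r|\dd x\le\frac c\beta\int_{\mathcal T}|\D^sv|\dd x
\]
for all $h\in(0,\beta]$ and all locally Lipschitz $v\colon\R^d\to\R^d$. The constant depends only on $d$, $n$, and $r_0$.
\end{lemma}

\begin{proof}
We use the Sobolev--Poincar\'e and trace inequalities for the symmetrized gradient \cite[Chapter~II, \S1]{T1}: for each ball $D$ there is a rigid field $r_D$ such that, for every hyperplane $\pi$,
\[
\|v-r_D\|_{L^{d/(d-1)}(D)}+\int_{\pi\cap\frac12D}|v-r_D|\dd\mathcal H^{d-1}\le c\int_D|\D^sv|\dd x .
\]
Here $\frac12D$ is the concentric ball of half the radius, and $c=c(d)$ by scaling. Let $\mu$ be $h^{-1}$ times the Lebesgue measure on $\{\dist(\cdot,\Gamma)<h\}$. By Fubini's theorem,
\begin{equation}\label{eq:mu}
\mu(D)\le c\,({\rm diam}\,D)^{d-1},\qquad\int_{\frac12D}|v-r_D|\dd\mu\le c\int_D|\D^sv|\dd x .
\end{equation}

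Consider those simplices of the Kuhn triangulation of $\beta\Z^d$ which meet $D_0:=B(x_0,4r_0)$, and let $s:=\beta^{d/(d-1)}$. We call the closed $s$-neighborhoods of their edges \emph{bars}. Let $\{x_i\}_{i\ge1}$ be a maximal $\beta$-separated subset of $\Gamma$ and $D_i:=B(x_i,(4+\sqrt d)\beta)$. Define $\mathcal T$ as the union of the bars and of the balls $\overline{D_i}$, $i\ge1$. Both families have bounded overlap. There are at most $c\beta^{-d}$ bars of volume $c\beta s^{d-1}$ and at most $c\beta^{1-d}$ balls, so $|\mathcal T|\le c\beta$.

Let $\bar v$ be the piecewise affine function with nodal values $\bar v(a):=\fint_{B(a,s)}v\dd x$. For an edge $[a,a']$ with direction $\theta$, integration along parallel segments gives
\[
|(\bar v(a')-\bar v(a))\cdot\theta|\le cs^{1-d}\int_{\rm bar}|\D^sv|\dd x=c\beta^{-d}\int_{\rm bar}|\D^sv|\dd x .
\]
On a simplex, $|\D^s\bar v|$ is at most $c/\beta$ times the sum of these quantities over its edges. By \eqref{eq:mu} for $\bar v$ on $D_0$, there is thus a rigid field $r$ with
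\[
\int|\bar v-r|\dd\mu\le c\int_{D_0}|\D^s\bar v|\dd x\le\frac c\beta\int_{\mathcal T}|\D^sv|\dd x .
\]
It remains to compare $v$ and $\bar v$. The balls $B(x_i,2\beta)\subset\frac12D_i$ cover $\{\dist(\cdot,\Gamma)<h\}$. If $a$ is a vertex of a simplex meeting $B(x_i,2\beta)$, then $B(a,s)\subset D_i$, and H\"older's inequality gives
\[
|\bar v(a)-r_{D_i}(a)|\le cs^{1-d}\|v-r_{D_i}\|_{L^{d/(d-1)}(D_i)}\le c\beta^{-d}\int_{D_i}|\D^sv|\dd x .
\]
The same bound then holds for $|\bar v-r_{D_i}|$ on $B(x_i,2\beta)$. By \eqref{eq:mu},
\[
\int_{B(x_i,2\beta)}|v-\bar v|\dd\mu\le\frac c\beta\int_{D_i}|\D^sv|\dd x .
\]
Summing over $i$ completes the proof.
\end{proof}

\end{document}
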